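\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{uniqueness-theorem}[theorem]{Existence and Uniqueness Theorem}
\newtheorem{convergence-theorem}[theorem]{Convergence Theorem}
\newtheorem{orthogonality-principle}[theorem]{Orthogonality Principle}
\newtheorem{maximum-principle}[theorem]{Maximum Principle}
\newtheorem{capacity-lemma}[theorem]{Capacity Lemma}
\newtheorem{contour-lemma}[theorem]{Contour Lemma}
\newtheorem{stokes-identity}[theorem]{Stokes Identity}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Dist}{Dist}
\newcommand{\nB}{\nabla_{\!B}}
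\newcommand{\nW}{\nabla_{\!W}}

\title{A short proof of the convergence theorem\\ for discrete analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Skopenkov proved that on quadrilateral lattices with orthogonal diagonals the
solution of the discrete Dirichlet problem tends uniformly to the continuous one
as the lattice is refined. O.~Gurel-Gurevich, D.~Jerison, and A.~Nachmias removed
his regularity assumptions on the lattices.

We give a short self-contained proof of the theorem in this general form, for an
arbitrary bounded simply-connected domain. It applies one lower bound for the
energy twice, first near the boundary and then in the interior. It needs no
equicontinuity, no passage to subsequences, and no random walks.
\end{abstract}

\section{Introduction}\label{sec-intro}

Linear discretizations of complex analysis go back to Isaacs and Ferrand
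\cite{Isaacs,Ferrand} for the square lattice, and to Duffin and Mercat
\cite{Duffin-68,Mercat} for more general graphs. Their use in statistical physics
and numerical analysis rests on convergence to the continuous theory; see the
survey~\cite{Smirnov}.

By a \emph{quadrilateral lattice} we mean a finite connected plane graph
$Q\subset\mathbb{C}$ with straight edges which cuts a simple polygon into
quadrilaterals, each bounded by four edges. These closed quadrilaterals are the
\emph{faces}; they may be nonconvex. We write $Q^0$ for the vertex set and
$\partial Q$ for the boundary of the polygon. The lattice is \emph{orthogonal} if
in every face the two diagonals are perpendicular. A function
$\varphi\colon Q^0\to\mathbb{C}$ is \emph{discrete analytic} if
\begin{equation}\label{eq-analytic}
\frac{\varphi(b')-\varphi(b)}{b'-b}=\frac{\varphi(w')-\varphi(w)}{w'-w}
\end{equation}
for every face $bwb'w'$. Real parts of such functions are \emph{discrete harmonic}.

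\subsection{Previous work}

Convergence of the Dirichlet problem is due to Lusternik \cite{Lusternik} and
Courant--Friedrichs--Lewy \cite{CFL} for square lattices, and to Chelkak--Smirnov
\cite{CS} for rhombic ones. Skopenkov \cite[Theorem~1.2]{Skopenkov} established it
for orthogonal lattices which are \emph{nondegenerate uniform}, that is, satisfy
bounds on the ratio of the diagonals and on the local number of vertices. He
proves equicontinuity, extracts a limit by the Arzel\`a--Ascoli theorem, and
identifies it by the Weyl lemma and an averaged approximation of the laplacian.
Werness \cite{Werness} required only local regularity of the lattices.

Gurel-Gurevich--Jerison--Nachmias \cite{GJN} dropped regularity altogether and
obtained a rate of convergence. Their proof combines an energy estimate, two
resistance estimates, and equicontinuity. The shortest earlier argument we know is
that of Bou-Rabee--Gwynne \cite[Theorems~B and~3.3]{BG}. It treats functions
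harmonic in a neighborhood of the closed domain; Lipschitz domains are then reached
through convergence of the random walk to Brownian motion. Pechersky
\cite{Pechersky} obtained a polynomial rate in general simply-connected domains
using a discrete Beurling estimate. Basok--Chelkak--Laslier--Russkikh \cite{BCLR}
treated Tutte embeddings using the regularity theory of t-embeddings.

\subsection{Contributions}

The theorems below are known; our contribution is a simpler proof of convergence.
There are two simplifications. First, a single inequality, Capacity
Lemma~\ref{l-capacity}, takes the place of both resistance estimates and the
equicontinuity estimate of \cite{GJN}. Second, we truncate the error before
estimating its energy. The continuous solution is then differentiated only on a
fixed compact subset of the domain, so a rough boundary requires no further work.
We do not estimate the rate of convergence.

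The ingredients have the following sources. Comparing a harmonic function on one
family of diagonals with its conjugate on the other comes from \cite{GJN}; it is a
form of the standard finite volume estimate \cite[Theorem~9.3]{EGH}. That the
maximum principle can replace equicontinuity in the interior was observed
in~\cite{BG}. Logarithmic estimates of oscillation by energy are in the spirit of
the Courant--Lebesgue lemma and are used in \cite{Lusternik,Skopenkov,GJN}. Our
proof of Lemma~\ref{l-capacity} is an instance of Duffin's duality between paths
and cuts \cite{Duffin-62}, which is applied to equicontinuity in \cite{BP,BCLR}.
Testing an equation against a truncation is Stampacchia's device from the theory
of elliptic equations.

\subsection{Statements}

Given $g\colon\mathbb{C}\to\mathbb{R}$, a \emph{solution of the Dirichlet problem
on $Q$} is a discrete harmonic function $u_{Q,g}$ which agrees with $g$ on
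$Q^0\cap\partial Q$. To be self-contained we also reprove
\cite[Theorem~1.1]{Skopenkov}.

\begin{uniqueness-theorem}\label{th-unique}
For every quadrilateral lattice $Q$ and every $g$ there is exactly one solution
$u_{Q,g}$.
\end{uniqueness-theorem}

Let $\Omega\subset\mathbb{C}$ be a bounded simply-connected domain and let $g$ be
continuous. Classically, exactly one continuous function
$u_{\Omega,g}\colon\Cl\Omega\to\mathbb{R}$ is harmonic in $\Omega$ and agrees with
$g$ on $\partial\Omega$. Lattices $Q_n$ \emph{approximate} $\Omega$ if both the
largest edge length of $Q_n$ and the Hausdorff distance between $\partial Q_n$ and
$\partial\Omega$ tend to zero.

\begin{convergence-theorem}\label{th-convergence}
Suppose that orthogonal lattices $Q_n$ approximate a bounded simply-connected
domain $\Omega$, and that $g\colon\mathbb{C}\to\mathbb{R}$ is smooth. Then
\[
\max_{z\in Q_n^0\cap\Cl\Omega}|u_{Q_n,g}(z)-u_{\Omega,g}(z)|\to0
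\qquad\text{as }n\to\infty.
\]
\end{convergence-theorem}

This is \cite[Theorem~1.2]{Skopenkov} with the hypothesis ``nondegenerate uniform''
omitted.

\subsection{Organization of the paper}

Section~\ref{sec-ideas} states the three facts on which the proof rests. Two of
them are proved in Section~\ref{sec-unique}, together with
Theorem~\ref{th-unique}. The third one and Theorem~\ref{th-convergence} are proved
in Section~\ref{sec-convergence}. Section~\ref{sec-open} contains a corollary and a
problem.

\section{Main ideas}\label{sec-ideas}

\subsection{Energy and harmonicity}

All faces have four sides, so the vertices of $Q$ can be colored black and white
with each edge joining different colors. We list the vertices of a face
$F=bwb'w'$ counterclockwise, with $b,b'$ black. Inside each face draw two polygonal
arcs, from $b$ to $b'$ and from $w$ to $w'$, crossing once. The arcs form plane
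graphs $B$ and $W$ on the sets $B^0$ and $W^0$ of black and white vertices. Both
graphs are connected, because faces with a common edge have a common vertex of
each color. The arcs serve only for topology: all lengths are distances between
vertices.

For functions $f$ on $B^0$ and $v$ on $W^0$ put
\begin{align*}
df(F)&:=f(b')-f(b), & \nB f(F)&:=df(F)/|b'-b|,\\
d^*v(F)&:=v(w')-v(w), & \nW v(F)&:=d^*v(F)/|w'-w|.
\end{align*}
Functions defined on larger sets are first restricted to $B^0$ or $W^0$. For real
functions $\alpha,\beta$ on the set of faces put
$\langle\alpha,\beta\rangle:=\sum_F\alpha(F)\beta(F)\Area(F)$. The \emph{energy}
of $f\colon B^0\to\mathbb{R}$ is
\[
E(f):=\langle\nB f,\nB f\rangle.
\]
Call $f\colon B^0\to\mathbb{R}$ a \emph{test function} if it vanishes on
$B^0\cap\partial Q$. We need only two standard properties of a discrete harmonic
function $U$ on an orthogonal lattice $Q$.

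\begin{orthogonality-principle}\label{l-orthogonality}
For every test function $f$ and every $v\colon W^0\to\mathbb{R}$ we have
$\langle\nB f,\nB U\rangle=\langle\nB f,\nW v\rangle=0$.
\end{orthogonality-principle}

\begin{maximum-principle}\label{l-maximum}
Every $z\in B^0$ is joined to $\partial Q$ by a path in $B$ at all of whose
vertices $U\ge U(z)$.
\end{maximum-principle}

\subsection{Energy estimate}

The main lemma concerns arbitrary test functions. It says that staying large along
a path of a given size costs a definite amount of energy, and that the cost tends
to infinity as the path approaches the boundary. Denote by $h$ the largest
diameter of a face; it is at most twice the largest edge length.

\begin{capacity-lemma}\label{l-capacity}
Let $\varepsilon,\delta,r,D>0$, and let $Q$ be an orthogonal lattice of diameter
at most $D$ with $h\le\min\{r,\delta/4\}$. Let $P$ be a path in $B$ from a vertex
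$z$ to $\partial Q$, where $\Dist(z,\partial Q)\le r$. If a test function $f$
satisfies $f(b)\ge\varepsilon$ at all vertices $b$ of $P$ with $|b-z|\le\delta$,
then
\begin{equation}\label{eq-capacity}
E(f)\ge\frac{\varepsilon^2}{32\pi}\cdot
\frac{\ln^2\left(1+\frac{\delta}{3r}\right)}{\ln\left(1+\frac{D}{r}\right)}.
\end{equation}
\end{capacity-lemma}

Here is the plan of the proof of Theorem~\ref{th-convergence}, which is carried
out in Section~\ref{ssec-proof}. Write $u_n:=u_{Q_n,g}$ and $u:=u_{\Omega,g}$. By
Maximum Principle~\ref{l-maximum}, if $u_n$ exceeds a uniformly continuous function
by $2\varepsilon$ at one vertex, then it exceeds that function by $\varepsilon$
along a path of fixed size. The energy of $u_n-g$ is bounded, so
\eqref{eq-capacity} with small $r$ gives $u_n<g+2\varepsilon$ near the boundary.
Therefore $\max\{u_n-u-4\varepsilon,0\}$ is supported in a fixed compact subset of
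$\Omega$, and its energy is $O(h^2)$ by Orthogonality
Principle~\ref{l-orthogonality}. Now \eqref{eq-capacity} with $r=D$ gives
$u_n<u+6\varepsilon$ everywhere.

\section{Existence and Uniqueness}\label{sec-unique}

We shall use the area formula, valid for convex and nonconvex faces alike:
\begin{equation}\label{eq-area}
2\Area(F)=\Imag\bigl(\overline{(b'-b)}\,(w'-w)\bigr).
\end{equation}

\subsection{Orthogonality Principle}

\begin{stokes-identity}\label{l-stokes}
Let $Q$ be a quadrilateral lattice. If at least one of the functions
$f\colon B^0\to\mathbb{R}$ and $v\colon W^0\to\mathbb{R}$ vanishes on $\partial Q$,
then $\sum_F df(F)\,d^*v(F)=0$.
\end{stokes-identity}

\begin{proof}
Let $b\notin\partial Q$ be a black vertex with neighbors
$w_0,w_1,\dots,w_m=w_0$ in counterclockwise order. The coefficient of $f(b)$ in the
sum is $-\sum_{k=1}^m(v(w_k)-v(w_{k-1}))=0$. In the same way the coefficient of
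$v(w)$ is zero for each white vertex $w\notin\partial Q$.
\end{proof}

\begin{proof}[Proof of Orthogonality Principle~\ref{l-orthogonality}]
For a face of an orthogonal lattice, \eqref{eq-area} gives
\begin{equation}\label{eq-orthogonal}
2\Area(F)=|b'-b|\,|w'-w|
\qquad\text{and}\qquad
\frac{w'-w}{|w'-w|}=i\,\frac{b'-b}{|b'-b|}.
\end{equation}
By the first equality, $2\langle\nB f,\nW v\rangle=\sum_F df\,d^*v=0$. Let $U+iV$
be discrete analytic. By the second equality, \eqref{eq-analytic} reads
$\nW(U+iV)=i\,\nB(U+iV)$. Hence $\nB U=\nW V$, and it remains to take $v=V$.
\end{proof}

\subsection{Existence and Uniqueness Theorem}

\begin{proof}[Proof of Theorem~\ref{th-unique}]
Let $Q$ have $q$ faces and $N$ vertices, $p$ of them on $\partial Q$. There are
$2q+p/2$ edges, so Euler's formula gives $p+2q=2N-2$. Consider the real-linear map
$\mathbb{C}^{Q^0}\to\mathbb{R}^p\times\mathbb{C}^q$ which sends $\varphi$ to the
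boundary values of $\Real\varphi$ and the differences between the two sides
of~\eqref{eq-analytic}.

Let $\varphi=U+iV$ lie in the kernel, and let $\varphi'(F)$ be the common value of
the two sides of~\eqref{eq-analytic}. By \eqref{eq-area} and Stokes
Identity~\ref{l-stokes} (compare \cite[Section~5.2]{Skopenkov}),
\[
2\sum_F|\varphi'(F)|^2\Area(F)=\sum_F\Imag\bigl(\overline{d\varphi}\,d^*\varphi\bigr)
=\sum_F(dU\,d^*V-dV\,d^*U)=0.
\]
Thus $\varphi$ is constant on $B^0$ and on $W^0$, and both constants are purely
imaginary. So $U=0$, which is uniqueness. Moreover, the kernel has dimension $2$,
so the map is onto, which is existence.
\end{proof}

\subsection{Maximum Principle}

\begin{proof}[Proof of Maximum Principle~\ref{l-maximum}]
Let $S$ be the set of vertices reachable from $z$ by paths in $B$ on which
$U\ge U(z)$. Suppose that $S$ misses $\partial Q$. Then its indicator $f$ is a test
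function. Since $B$ is connected, some face has exactly one black vertex in $S$.
In every such face $U\ge U(z)$ at that vertex and $U<U(z)$ at the opposite one, so
$\nB f\cdot\nB U>0$. In all other faces $\nB f=0$. This contradicts Orthogonality
Principle~\ref{l-orthogonality}.
\end{proof}

\section{Convergence}\label{sec-convergence}

\subsection{Geometric preliminaries}

The only topological fact we need is the existence of a Peierls contour. Say that
a set $S\subset B^0$ \emph{cuts} a face if it contains exactly one of the two black
vertices of the face.

\begin{contour-lemma}\label{l-contour}
Let $S\subset B^0$ miss $\partial Q$, and let $P$ be a path in $B$ from $z\in S$ to
$\partial Q$. Then some simple cycle $\Gamma\subset W$ surrounds $z$, crosses $P$,
and has all its edges in faces cut by $S$.
\end{contour-lemma}

\begin{proof}
Let $T$ consist of the edges of $W$ in the faces cut by $S$. The edges of $B$ in the
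faces around a white vertex form either a closed path or a path with both ends on
$\partial Q$. This path enters $S$ as often as it leaves $S$. Hence all degrees in
$T$ are even, and $T$ splits into edge-disjoint simple cycles. The path $P$ starts
in $S$ and ends outside $S$. So it crosses $T$, and hence one of these cycles
$\Gamma$, an odd number of times. The end of $P$ is a black vertex of $\partial Q$
and thus lies outside $\Gamma$. Therefore $z$ lies inside.
\end{proof}

\subsection{Capacity Lemma}

\begin{proof}[Proof of Capacity Lemma~\ref{l-capacity}]
Give each face the weight $\rho(F):=1/(r+\Dist(z,F))$. Fix $t\in(0,\varepsilon)$,
and let $\Gamma$ be the cycle provided by Lemma~\ref{l-contour} for $S=\{f>t\}$ and
the path $P$. We bound its weighted length from below.

The segment from $z$ to a nearest point of $\partial Q$ meets $\Gamma$. So $\Gamma$
has a vertex $w_0$ with $|w_0-z|\le r+h\le2r$. List the vertices of $\Gamma$ in
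order as $w_0,w_1,\dots,w_m=w_0$. Let $F_k$ be the face containing the edge
$w_{k-1}w_k$, and put $s_k:=\sum_{j=1}^k|w_j-w_{j-1}|$. Then
$\Dist(z,F_k)\le|w_{k-1}-z|\le2r+s_{k-1}$.

An edge of $P$ which crosses $\Gamma$ has an endpoint $b$ with
$f(b)\le t<\varepsilon$. By hypothesis $|b-z|>\delta$. The ray from $z$ pointing
away from $b$ meets $\Gamma$ at some point $a$, and $|a-b|>\delta$. Each of $a$ and
$b$ is within distance $h$ of a vertex of $\Gamma$. Since $\Gamma$ is closed,
$s_m\ge2(\delta-2h)\ge\delta$. Therefore
\[
\sum_{F\text{ cut by }\{f>t\}}\rho(F)\,|w'-w|
\;\ge\;\sum_{k=1}^m\frac{s_k-s_{k-1}}{3r+s_{k-1}}
\;\ge\;\int_0^\delta\frac{ds}{3r+s}
\;=\;\ln\Bigl(1+\frac{\delta}{3r}\Bigr).
\]

Integrate this over $t\in(0,\varepsilon)$. The values of $t$ for which $\{f>t\}$
cuts a given face $F$ form an interval of length $|df(F)|$. By
\eqref{eq-orthogonal} and the Cauchy--Schwarz inequality we get
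\[
\varepsilon\ln\Bigl(1+\frac{\delta}{3r}\Bigr)
\le\sum_F|df(F)|\,\rho(F)\,|w'-w|
=2\langle|\nB f|,\rho\rangle
\le2E(f)^{1/2}\langle\rho,\rho\rangle^{1/2}.
\]
Finally, $h\le r$ implies that $\rho(F)\le2/(r+|x-z|)$ for all $x\in F$. The faces
do not overlap and lie within distance $D$ of $z$, so
\[
\langle\rho,\rho\rangle\le\int_0^D\frac{4\cdot2\pi s\,ds}{(r+s)^2}
\le8\pi\ln\Bigl(1+\frac Dr\Bigr).
\]
The last two estimates give \eqref{eq-capacity}.
\end{proof}

\subsection{Convergence Theorem}\label{ssec-proof}

\begin{proof}[Proof of Convergence Theorem~\ref{th-convergence}]
Write $u_n:=u_{Q_n,g}$ and $u:=u_{\Omega,g}$; the symbols $B,W,h,E$ refer to $Q_n$.
Fix a closed disk containing $\Omega$ and all $Q_n$. Let $D$ be its diameter and
$L$ a Lipschitz constant of $g$ on it. The total area of the faces of $Q_n$ is at
most $D^2$.

Fix $\varepsilon>0$. It suffices to prove that
\begin{equation}\label{eq-goal}
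u_n<u+6\varepsilon\quad\text{on }B^0\cap\Cl\Omega\quad\text{for all large }n,
\end{equation}
because we may replace $g$ by $-g$ and exchange the colors. Choose $\delta>0$ so
that each of the functions $g$ (on the disk) and $u$ (on $\Cl\Omega$) changes by at
most $\varepsilon$ between points at distance at most $\delta$. The right-hand side
of \eqref{eq-capacity} tends to infinity as $r\to0$. Fix $r\in(0,\delta)$ for which
it exceeds $L^2D^2$, and consider the compact sets
\[
K:=\{x\in\Omega:\Dist(x,\partial\Omega)\ge r/2\},\qquad
K':=\{x\in\Omega:\Dist(x,\partial\Omega)\ge r/4\}.
\]
Let $n$ be so large that $h\le r/16$ and the Hausdorff distance between
$\partial Q_n$ and $\partial\Omega$ is less than $r/2$. In particular,
$\partial Q_n$ misses $K$.

\smallskip
\emph{Step 1: near the boundary.} For the test function $f:=u_n-g$, Orthogonality
Principle~\ref{l-orthogonality} and the Cauchy--Schwarz inequality give
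\[
E(f)=-\langle\nB f,\nB g\rangle\le LD\,E(f)^{1/2},
\qquad\text{so}\qquad E(f)\le L^2D^2.
\]
Take $z\in B^0\cap\Cl\Omega$ outside $K$. There is $y\in\partial\Omega$ with
$|z-y|<r/2$, hence $\Dist(z,\partial Q_n)\le r$. Suppose that
$f(z)\ge2\varepsilon$, and let $P$ be the path given by Maximum
Principle~\ref{l-maximum} for $u_n$ and $z$. At its vertices $b$ with
$|b-z|\le\delta$ we have $f(b)\ge u_n(z)-g(z)-\varepsilon\ge\varepsilon$. Capacity
Lemma~\ref{l-capacity} yields $E(f)>L^2D^2$, a contradiction. Thus
\[
u_n(z)<g(z)+2\varepsilon\le g(y)+3\varepsilon=u(y)+3\varepsilon\le u(z)+4\varepsilon.
\]

\emph{Step 2: in the interior.} Now put $f:=\max\{u_n-u-4\varepsilon,0\}$ on
$B^0\cap\Cl\Omega$, and $f:=0$ at the other black vertices. By Step~1, $f$ vanishes
outside $K$; in particular, it is a test function. Since $\Omega$ is simply
connected, there is a real function $v$ such that $u+iv$ is holomorphic in
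$\Omega$. Extend $u$ and $v$ by zero where they are undefined.

Consider a face with $\nB f\ne0$. It has a vertex in $K$, so its convex hull lies
in $K'$. The function $s\mapsto\max\{s,0\}$ is nondecreasing and $1$-Lipschitz, so
on this face
\[
(\nB f)^2\le\nB f\cdot(\nB u_n-\nB u).
\]
Let $\tau:=(b'-b)/|b'-b|$, and let $\partial_\tau$ be the derivative in the
direction $\tau$. By the mean value theorem, \eqref{eq-orthogonal}, and the
Cauchy--Riemann equations, there are points $x$ and $x'$ on the straight segments
$bb'$ and $ww'$ such that
\[
\nB u=\partial_\tau u(x),\qquad \nW v=\partial_{i\tau}v(x')=\partial_\tau u(x').
\]
Hence $|\nW v-\nB u|\le Mh$ on this face, where $M$ bounds the norm of the Hessian
of $u$ on $K'$. Summing over the faces and using Orthogonality
Principle~\ref{l-orthogonality}, we get
\[
E(f)\le\langle\nB f,\nB u_n-\nB u\rangle=\langle\nB f,\nW v-\nB u\rangle
\le MhD\,E(f)^{1/2}.
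\]
So $E(f)\le M^2D^2h^2$, which tends to zero as $n\to\infty$.

Suppose that $f(z)\ge2\varepsilon$ at some vertex $z$; then $z\in K$. Again take
the path $P$ given by Maximum Principle~\ref{l-maximum} for $u_n$ and $z$. Its
vertices $b$ with $|b-z|\le r/4$ lie in $\Omega$ and satisfy
$f(b)\ge u_n(z)-u(z)-5\varepsilon\ge\varepsilon$. Capacity Lemma~\ref{l-capacity},
with $r/4$ in place of $\delta$ and $D$ in place of $r$, bounds $E(f)$ from below by
a positive number independent of $n$. This is impossible for large $n$. Hence
$f<2\varepsilon$ everywhere for large $n$, which is \eqref{eq-goal}.
\end{proof}

\section{Applications and open problems}\label{sec-open}

\subsection{Continuous boundary values}

As usual, smoothness of the boundary values can be removed afterwards.

\begin{corollary}
Theorem~\ref{th-convergence} holds for every continuous
$g\colon\mathbb{C}\to\mathbb{R}$.
\end{corollary}

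\begin{proof}
Given $\varepsilon>0$, take a smooth $\tilde g$ with $|g-\tilde g|\le\varepsilon$
on a closed disk containing $\Omega$ and all $Q_n$. Maximum
Principle~\ref{l-maximum}, for both colors and both signs, gives
$|u_{Q_n,g}-u_{Q_n,\tilde g}|\le\varepsilon$. The classical maximum principle gives
$|u_{\Omega,g}-u_{\Omega,\tilde g}|\le\varepsilon$. Now apply
Theorem~\ref{th-convergence} to $\tilde g$.
\end{proof}

\subsection{Generalizations}

Skopenkov asks for a convergence theorem on nonorthogonal lattices
\cite[Problem~5.9]{Skopenkov}. The above proof does not cover them. In particular,
the maximum principle fails there, by an example of Tikhomirov
\cite[Example~3.6]{Skopenkov}. Our argument would tolerate a small error in that
principle, which suggests the following question.

\begin{problem}
Let $Q_n$ be a nondegenerate uniform sequence of quadrilateral lattices, in the
sense of \cite{Skopenkov}, approximating $\Omega$, and let $g$ be smooth. Are there
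$\varepsilon_n\to0$ such that every black vertex $z$ of $Q_n$ is joined to
$\partial Q_n$ by a path in $B$ on which
$u_{Q_n,g}\ge u_{Q_n,g}(z)-\varepsilon_n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCLR} M.~Basok, D.~Chelkak, B.~Laslier, M.~Russkikh, Harmonic functions on
Tutte embeddings and linearized Monge--Amp\`ere equation, arXiv:2511.06587.

\bibitem{BP} I.~Binder, D.~Pechersky, Orthodiagonal maps, tilings of rectangles, and
their convergence to conformal maps, arXiv:2407.20851.

\bibitem{BG} A.~Bou-Rabee, E.~Gwynne, Random walk on sphere packings and Delaunay
triangulations in arbitrary dimension, arXiv:2405.11673.

\bibitem{CS} D.~Chelkak, S.~Smirnov, Discrete complex analysis on isoradial graphs,
Adv. Math. \textbf{228} (2011), 1590--1630.

\bibitem{CFL} R.~Courant, K.~Friedrichs, H.~Lewy, \"Uber die partiellen
Differenzengleichungen der mathematischen Physik, Math. Ann. \textbf{100} (1928),
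32--74.

\bibitem{Duffin-62} R.~J.~Duffin, The extremal length of a network, J. Math. Anal.
Appl. \textbf{5} (1962), 200--215.

\bibitem{Duffin-68} R.~J.~Duffin, Potential theory on a rhombic lattice, J. Combin.
Theory \textbf{5} (1968), 258--272.

\bibitem{EGH} R.~Eymard, T.~Gallou\"et, R.~Herbin, Finite volume methods, in:
Handbook of Numerical Analysis VII, North-Holland, Amsterdam, 2000, 713--1020.

\bibitem{Ferrand} J.~Ferrand, Fonctions pr\'eharmoniques et fonctions
pr\'eholomorphes, Bull. Sci. Math. \textbf{68} (1944), 152--180.

\bibitem{GJN} O.~Gurel-Gurevich, D.~C.~Jerison, A.~Nachmias, The Dirichlet problem
for orthodiagonal maps, Adv. Math. \textbf{374} (2020), 107379.

\bibitem{Isaacs} R.~Isaacs, A finite difference function theory, Univ. Nac.
Tucum\'an. Revista A \textbf{2} (1941), 177--201.

\bibitem{Lusternik} L.~Lusternik, \"Uber einige Anwendungen der direkten Methoden in
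Variationsrechnung, Mat. Sb. \textbf{33} (1926), 173--202.

\bibitem{Mercat} C.~Mercat, Discrete Riemann surfaces and the Ising model, Comm.
Math. Phys. \textbf{218} (2001), 177--216.

\bibitem{Pechersky} D.~Pechersky, A polynomial rate of convergence for the Dirichlet
problem on orthodiagonal maps, arXiv:2503.20284.

\bibitem{Skopenkov} M.~Skopenkov, The boundary value problem for discrete analytic
functions, Adv. Math. \textbf{240} (2013), 61--87; arXiv:1110.6737.

\bibitem{Smirnov} S.~Smirnov, Discrete complex analysis and probability, Proc.
Intern. Congr. Math., Hyderabad, 2010; arXiv:1009.6077.

\bibitem{Werness} B.~M.~Werness, Discrete analytic functions on non-uniform lattices
without global geometric control, arXiv:1511.01209.

\end{thebibliography}

\end{document}
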